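\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Nx}{\nabla_x}
\newcommand{\Nt}{\nabla_t}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{remark}[theo]{{\sc Remark}}
\numberwithin{equation}{section}

\title[One-dimensional Schr\"odinger map flow]
{A short proof of global well-posedness for the one-dimensional
Schr\"odinger map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Rodnianski--Rubinstein--Staffilani
and Wang--Zhou that the Schr\"odinger map flow from the real line or the
circle into a K\"ahler manifold with bounded geometry is globally well-posed.
The proof also shows that the $W^{2,2}$ norm grows at most polynomially.
\end{abstract}

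\maketitle

\section{Introduction}

This article concerns long-time existence for the Schr\"odinger map flow on a
one-dimensional domain. We give one argument that covers the line and the
circle, for K\"ahler targets of any dimension. The main point is that neither
the holonomy nor the lack of dispersion on the circle has to be analyzed. Both
are harmless on sufficiently short time intervals, and a modified energy leaves
enough room to add up the contributions of these intervals.

Throughout, $M$ is $\R$ or $S^1=\R/\Z$, and $(N,J,h)$ is a complete K\"ahler
manifold of complex dimension $n$ with bounded geometry: its injectivity radius
is positive, and its curvature tensor $R$ and each covariant derivative of $R$
are bounded. The Schr\"odinger map flow \cite{DW1,TU} is the Hamiltonian flow of
the energy $E(u)=\frac12\int_M|u_x|^2dx$ on maps $u:M\to N$, namely
\begin{equation}\label{Flow}
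u_t=-J\Nx u_x,\qquad u(0)=u_0 .
\end{equation}
We write $\|\cdot\|_p$ for the $L^p$ norm in $x$. The space $W^{k,2}(M,N)$
consists of the maps that are locally $H^k$ in charts and satisfy
$$
\|u\|_{W^{k,2}}:=\sum_{j=0}^{k-1}\|\Nx^ju_x\|_2<\infty ,
$$
and $W^{\infty,2}:=\bigcap_kW^{k,2}$. A \emph{solution} is a continuous map that
satisfies \eqref{Flow} in the sense of distributions in charts, with
$\|u(t)\|_{W^{2,2}}$ locally bounded in $t$. We call it \emph{regular} if it is
smooth and $\|u(t)\|_{W^{k,2}}$ is locally bounded for every $k$. The only result
about the flow that we shall quote is local existence for smooth data, due to
Ding--Wang and McGahagan.

\begin{theo}\label{LocalThm}
{\rm(See \cite{DW2,M}.)} For every $K>0$ there is $T>0$, depending only on $K$
and $N$, such that each $u_0\in W^{\infty,2}(M,N)$ with $\|u_0\|_{W^{2,2}}\le K$
is the initial value of a regular solution on $[-T,T]$.
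\end{theo}

Global existence was first obtained for special targets. When $N$ is locally
symmetric there is a conservation law at the level of $W^{2,2}$; see Koiso
\cite{K}, Ding--Wang \cite{DW1} and Pang--Wang--Wang \cite{PWW}. Chang, Shatah
and Uhlenbeck \cite{CSU} treated maps from the line to compact Riemann surfaces,
by passing to a parallel frame and applying Strichartz estimates. Ding \cite{D}
conjectured global existence for all compact K\"ahler targets.

Rodnianski, Rubinstein and Staffilani \cite{RRS} proved the conjecture for
$M=\R$, and for $M=S^1$ when $n=1$. On the circle they control the holonomy and
its time derivative, remove it by a space-time change of variables, and invoke
Bourgain's periodic $L^4$ estimates \cite{B}. They also explain why this scheme
stalls when $n>1$. The remaining case was settled by Wang and Zhou \cite{WZ},
whose proof is the simplest we know of and the closest to ours. They keep the
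functional that is conserved for locally symmetric targets. To control its
variation they derive a momentum balance law, prove a div-curl lemma for each
domain, and extract from a determinant identity a space-time bound for
$\partial_x|u_x|^2$. The resulting coupled inequalities are then closed by a
bootstrap argument.

We shall prove the following.

\begin{theo}\label{MainThm}
Let $M$ be $\R$ or $S^1$, let $N$ be a complete K\"ahler manifold with bounded
geometry, and let $k\ge2$ be an integer. For every $u_0\in W^{k,2}(M,N)$ equation
\eqref{Flow} has a unique solution $u\in C^0(\R,W^{k,2}(M,N))$, and $u$ is smooth
if $u_0\in W^{\infty,2}(M,N)$. Moreover,
\begin{equation}\label{Growth}
\|\Nx u_x(t)\|_2\le C\big(1+\|\Nx u_x(0)\|_2+t^4\big),
\end{equation}
where $C$ depends only on $N$ and an upper bound for $E(u_0)$.
\end{theo}

\begin{remark}{\rm
Theorem \ref{MainThm} contains both main theorems of \cite{RRS} and that of
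\cite{WZ}. On the line, smooth data must be understood as data in $W^{\infty,2}$,
as the case $N=\C$ already shows. The bound \eqref{Growth} appears to be new: the
earlier proofs iterate an estimate on intervals of fixed length, which leads to
exponential bounds.
}\end{remark}

The proof consists of two inequalities for
$\Lambda=1+\sup_{[0,T]}\|\Nx u_x\|_2$:
$$
\Lambda\lesssim 1+\|\Nx u_x(0)\|_2+\int_0^T\|u_x\|_\infty^3\,dt,
\qquad
\int_0^T\|u_x\|_\infty^4\,dt\lesssim 1+T\Lambda .
$$
Since $3<4$, together they bound $\Lambda$.

The first comes from the modified energy, which we take from
\cite{K,DW1,PWW,WZ}. The second replaces the momentum law, the div-curl lemmas
and the bootstrap of \cite{WZ}, as well as the holonomy analysis and the periodic
Fourier analysis of \cite{RRS}. It requires no structure in the nonlinear terms.
In the parallel frame of \cite{CSU}, cut off on the universal cover if $M=S^1$,
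the field $u_x$ solves the free Schr\"odinger equation on $\R$ with a forcing
term of size $\Lambda$ in $L^2$. So the Strichartz estimate on $\R$ gives a
uniform bound on each interval of length $1/\Lambda$. Summing Strichartz
estimates over short intervals is a known device \cite{BGT,KT,ST}, and it was
combined with modified energies for the nonlinear Schr\"odinger equation by
Planchon, Tzvetkov and Visciglia \cite{PTV}. Our contribution is to observe that
its crudest form suffices here.

Section \ref{SectionR} treats smooth maps of the line, and Section \ref{SectionS}
gives the few additional lines needed for the circle. These two sections contain
the whole global argument. Section \ref{SectionRough} supplies the local theory
for data in $W^{k,2}$ (approximation, uniqueness and continuity in time), which
is quoted rather than proved in \cite{RRS,WZ}.

\section{Smooth maps of the real line into a K\"ahler manifold}
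\label{SectionR}

Up to Theorem \ref{RThm}, everything in this section applies to both domains. Let
$u$ be a regular solution on $[0,T]$. Negative times are covered by replacing $J$
with $-J$. Put
$$
v=u_x,\qquad w=\Nx v=Ju_t,\qquad \Lambda=1+\sup_{0\le t\le T}\|w(t)\|_2 .
$$
The letter $C$ denotes constants that depend only on $N$ and an upper bound for
$E(u_0)$. Our conventions are $[\Nt,\Nx]=R(u_t,u_x)$ and
$R(X,Y,Z,W)=h(R(X,Y)Z,W)$. Regularity of $u$ justifies the differentiations and
integrations by parts below.

From $\Nt v=\Nx u_t$ and $\nabla J=0$ we get
\begin{equation}\label{vwEq}
\Nt v=-J\Nx^2v,\qquad \Nt w=-J\Nx^2w+R(u_t,v)v .
\end{equation}
The operator $J\Nx^2$ is skew-adjoint. Hence $\|v\|_2$ is constant and
\begin{equation}\label{wEnergy}
\frac{d}{dt}\|w\|_2^2=2\int_MR(u_t,v,v,w)\,dx .
\end{equation}
Integrating $\partial_x|X|^2=2h(X,\Nx X)$ gives, for any section $X$ of $u^*TN$,
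\begin{equation}\label{Sobolev}
\|X\|_\infty^2\le\|X\|_2^2+2\|X\|_2\|\Nx X\|_2 .
\end{equation}
In particular $\|v\|_\infty^2\le C\Lambda$.

\begin{lem}\label{EnergyLemma}
We have
$\displaystyle\ \Lambda\le C\Big(1+\|w(0)\|_2+\int_0^T\|v\|_\infty^3\,dt\Big)$.
\end{lem}

\begin{proof}
Let $B(X,Y,Z,W)=R(X,JY,Z,JW)$. Since $R(JX,JY)=R(X,Y)$, the tensor $B$ is
symmetric in $X,Y$, in $Z,W$, and under exchange of the two pairs. Consequently
$$
\tfrac14\,\partial_t\big[B(v,v,v,v)\big]=B(\Nx u_t,v,v,v)+O(|v|^4|w|),
$$
where the last term comes from $\nabla R$. Integrate over $M$ and move $\Nx$ off
$u_t$. Up to another term of the same size, the result is
$$
-\int_M\big[B(u_t,w,v,v)+2B(u_t,v,v,w)\big]dx .
$$
Now $Jw=-u_t$ and $Ju_t=w$, so
\begin{align*}
B(u_t,w,v,v)&=-R(u_t,u_t,v,Jv)=0,\\
B(u_t,v,v,w)&=B(v,u_t,v,w)=-R(v,w,v,u_t)=R(u_t,v,v,w).
\end{align*}
This cancels the right side of \eqref{wEnergy}. Thus the modified energy
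$F=\|w\|_2^2+\frac14\int_MB(v,v,v,v)\,dx$ satisfies
$$
|F'|\le C\int_M|v|^4|w|\,dx\le C\Lambda\|v\|_\infty^3,
\qquad
\big|F-\|w\|_2^2\big|\le C\|v\|_\infty^2\le C\Lambda .
$$
It follows that
$\|w(t)\|_2^2\le C\Lambda\big(1+\|w(0)\|_2+\int_0^T\|v\|_\infty^3\,dt\big)$.
Take the supremum over $t$ and divide by $\Lambda$.
\end{proof}

Next we pass to a frame. If $M=S^1$, regard $u$ as a periodic map on
$[0,T]\times\R$. Take a unitary basis of $T_{u(0,0)}N$, transport it in parallel
along $t\mapsto u(t,0)$, and then along each curve $x\mapsto u(t,x)$. In the
resulting frame on $[0,T]\times\R$ we have
$$
J=i,\qquad \Nx=\partial_x,\qquad \Nt=\partial_t+A,
$$
where the matrix $A$ vanishes at $x=0$ and $A_x=[\Nx,\Nt]=R(u_x,u_t)$. Let
$\psi:[0,T]\times\R\to\C^n$ be the coordinate vector of $v$. Then $|\psi|=|v|$
and $|\psi_x|=|w|$, and \eqref{vwEq} gives
\begin{equation}\label{FrameEq}
\psi_t+i\psi_{xx}=-A\psi,\qquad
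|A(t,x)|\le C\,\Big|\int_0^x|v||w|\,dy\Big| .
\end{equation}

We use the Strichartz estimate on the line \cite[Theorem 2.3.3]{C}: if
$I=[t_0,t_1]$, $\Psi\in C^0(I,L^2(\R))$ and
$\Psi_t+i\Psi_{xx}\in L^1(I,L^2(\R))$, then, with an absolute constant $C_0$,
\begin{equation}\label{Strichartz}
\Big(\int_I\|\Psi\|_\infty^4\,dt\Big)^{1/4}
\le C_0\Big(\|\Psi(t_0)\|_2+\int_I\|\Psi_t+i\Psi_{xx}\|_2\,dt\Big).
\end{equation}

\begin{lem}\label{ShortTimeLemma}
Let $\Psi\in C^0([0,T],L^2(\R,\C^n))$ satisfy $\|\Psi\|_2\le C$ and
$\|\Psi_t+i\Psi_{xx}\|_2\le C\Lambda$ at all times. Then
$\int_0^T\|\Psi\|_\infty^4\,dt\le C'(1+T\Lambda)$, where $C'$ depends only on $C$
and $n$.
\end{lem}

\begin{proof}
Divide $[0,T]$ into at most $1+T\Lambda$ intervals of length at most $1/\Lambda$.
On each of them the right side of \eqref{Strichartz} is at most $2C_0C$.
\end{proof}

\begin{theo}\label{RThm}
Let $M=\R$. Every regular solution satisfies \eqref{Growth}, and every
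$u_0\in W^{\infty,2}(M,N)$ is the initial value of a regular solution defined for
all time.
\end{theo}

\begin{proof}
By \eqref{FrameEq} and the Cauchy--Schwarz inequality, $|A|\le C\Lambda$. So
Lemma \ref{ShortTimeLemma} applies to $\Psi=\psi$ and gives
\begin{equation}\label{Key}
\int_0^T\|v\|_\infty^4\,dt\le C(1+T\Lambda).
\end{equation}
By H\"older's inequality,
$$
\int_0^T\|v\|_\infty^3\,dt\le CT^{1/4}(1+T\Lambda)^{3/4}\le C(1+T)\Lambda^{3/4}
\le\varepsilon\Lambda+C_\varepsilon(1+T)^4 .
$$
Insert this in Lemma \ref{EnergyLemma}, with $\varepsilon$ small, to obtain
\eqref{Growth}. The $W^{2,2}$ norm therefore stays bounded on bounded time
intervals, and repeated use of Theorem \ref{LocalThm} continues the solution for
all time.
\end{proof}

\section{Smooth maps of the circle into a K\"ahler manifold}
\label{SectionS}

On the circle the frame does not close up, so $\psi$ is not periodic. However,
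$|\psi|=|v|$ and $|\psi_x|=|w|$ are periodic, and this is all we need.

\begin{theo}\label{SThm}
Theorem \ref{RThm} also holds for $M=S^1$.
\end{theo}

\begin{proof}
Only \eqref{Key} has to be proved again. Fix $\chi\in C_c^\infty((-1,1))$ with
$\chi=1$ on $[-\frac12,\frac12]$, and put $\Psi=\chi\psi$. Then
$\|\Psi\|_{L^2(\R)}\le C$, and by \eqref{FrameEq}
$$
\Psi_t+i\Psi_{xx}=-A\Psi+2i\chi'\psi_x+i\chi''\psi .
$$
On the support of $\chi$ we still have $|A|\le C\Lambda$, so each term on the
right has norm at most $C\Lambda$ in $L^2(\R)$. Since
$\|v\|_{L^\infty(S^1)}\le\|\Psi\|_{L^\infty(\R)}$, Lemma \ref{ShortTimeLemma}
gives \eqref{Key}.
\end{proof}

\section{Maps of finite regularity}
\label{SectionRough}

It remains to pass from smooth data to data in $W^{k,2}$. Here $M$ is either
domain, and $d$ is the distance function of $N$.

As usual, $u^\nu\to u$ in $W^{k,2}$ means that $d(u^\nu,u)\to0$ in
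$L^2\cap L^\infty$ and that, for $j<k$, the fields $\Nx^ju^\nu_x$ converge in $L^2$
to $\Nx^ju_x$ after parallel transport along the short geodesics from $u^\nu$ to
$u$. We use two standard facts. First, $W^{\infty,2}$ is dense in $W^{k,2}$, by
mollification in normal coordinates, which are uniformly controlled under bounded
geometry. Second, if $u^\nu$ is bounded in $W^{k,2}$ and converges uniformly to
$u$, then $u\in W^{k,2}$ and the transported fields converge weakly in $L^2$, by
Rellich's theorem in charts.

The first lemma is the usual persistence of regularity; compare \cite{DW2,D}.

\begin{lem}\label{HigherLemma}
Let $u$ be a regular solution on $[-T,T]$ and let $k\ge2$. Then
$\|u(t)\|_{W^{k,2}}$ and $\big|\frac d{dt}\|\Nx^jv\|_2^2\big|$, for $j<k$, are
bounded in terms of $k$, $T$, $N$ and $\|u_0\|_{W^{k,2}}$.
\end{lem}

\begin{proof}
For $k=2$ this follows from \eqref{Growth}, \eqref{wEnergy} and \eqref{Sobolev}.
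Suppose that $j\ge2$ and that $\|u(t)\|_{W^{j,2}}$ has been bounded. By
\eqref{vwEq},
$$
(\Nt+J\Nx^2)\Nx^jv=\sum_{l=0}^{j-1}\Nx^l\big(R(u_t,v)\Nx^{j-1-l}v\big).
$$
The right side is bounded pointwise by a constant times a sum of products
$|\Nx^{a_1}v|\cdots|\Nx^{a_s}v|$ with $s\ge3$, $a_1\ge\dots\ge a_s$ and
$a_1+\dots+a_s\le j$. Either $a_1=j$ and the other orders vanish, or
$a_1,a_2\le j-1$ and $a_3\le j-2$. Put the first factor in $L^2$ and the others
in $L^\infty$, using \eqref{Sobolev}. In both cases the product has $L^2$ norm at
most $C_j(1+\|\Nx^jv\|_2)$. Hence
$\big|\frac d{dt}\|\Nx^jv\|_2^2\big|\le C_j'(1+\|\Nx^jv\|_2^2)$, and Gronwall's
inequality completes the induction.
\end{proof}

To compare two solutions we use the Hessian of $d^2$, as Song and Wang do in
\cite{SW}. They also estimate the difference of the first derivatives, following
\cite{M}. That step can be omitted, because the leading term of the Hessian
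cancels. Fix $r>0$, small in terms of the injectivity radius and $\sup|R|$, and
put $\delta=\min\{d,r\}$.

\begin{lem}\label{StabilityLemma}
Let $u^1,u^2$ be solutions on $[-T,T]$ with $|u^1_x|,|u^2_x|\le K$. Then, with $C$
depending only on $N$,
$$
\|\delta(u^1(t),u^2(t))\|_2\le Ce^{CK^2|t|}\,\|\delta(u^1(0),u^2(0))\|_2 .
$$
\end{lem}

\begin{proof}
Consider $\sigma=d^2/2$ at a point $(p,q)\in N\times N$ with $d(p,q)\le2r$. Let
$\gamma:[0,1]\to N$ be the short geodesic from $p$ to $q$. Given tangent vectors
$X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$, let $W$ be the Jacobi field along $\gamma$ with
$W(0)=X_1$ and $W(1)=X_2$. Differentiating the first variation formula gives
$$
\nabla^2\sigma(X,Y)=h(W'(1),Y_2)-h(W'(0),Y_1).
$$
Work in a parallel frame along $\gamma$, in which $J$ is constant. Since
$|W''|\le Cd^2|W|$ and $r$ is small, $|W|\le C|X|$ and
$W'=X_2-X_1+O(d^2|X|)$. Therefore
$$
\nabla^2\sigma(X,JX)=h\big(X_2-X_1,J(X_2-X_1)\big)+O(d^2|X|^2)=O(d^2|X|^2).
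$$
Also $|\nabla\sigma|\le Cd$. Let $f=\eta(\sigma)$, where $\eta$ is smooth and
nondecreasing, $\eta(s)=s$ for $s\le r^2/2$, and $\eta$ is constant for
$s\ge2r^2$. Then $f$ is smooth on $N\times N$ and comparable to $\delta^2$, and
$$
|\nabla f|^2\le Cf,\qquad |\nabla^2f(X,JX)|\le Cf|X|^2 .
$$

The map $U=(u^1,u^2)$ solves \eqref{Flow} in $N\times N$, and $U_t$, $U_x$,
$\Nx U_x$ are bounded in $L^2$. We may assume that $\delta(U(0))\in L^2$. Then
$\delta(U(t))$ is bounded in $L^2$ as well, and we may integrate by parts:
$$
\frac d{dt}\int_Mf(U)\,dx=-\int_Mdf(J\Nx U_x)\,dx
=\int_M\nabla^2f(U_x,JU_x)\,dx .
$$
The last integral is at most $CK^2\int_Mf(U)\,dx$ in absolute value, and
Gronwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By \eqref{Sobolev}, every solution has bounded $u_x$ on compact time intervals.
So uniqueness follows from Lemma \ref{StabilityLemma}, and the smoothness
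assertion follows from Theorems \ref{RThm} and \ref{SThm}.

Choose $u_0^\nu\in W^{\infty,2}$ converging to $u_0$ in $W^{k,2}$, and let $u^\nu$
be the corresponding global regular solutions. Fix $T$. By Lemma
\ref{HigherLemma} the $u^\nu(t)$ are bounded in $W^{k,2}$ for $|t|\le T$. By Lemma
\ref{StabilityLemma}, as $\nu,\mu\to\infty$ the functions
$\delta(u^\nu(t),u^\mu(t))$ tend to zero in $L^2$, uniformly for $|t|\le T$. They
are uniformly Lipschitz in $x$, so they also tend to zero in $L^\infty$. Hence
$u^\nu$ converges uniformly on $[-T,T]\times M$ to a map $u$.

In charts, $u^\nu_x\to u_x$ locally uniformly and $u^\nu_{xx}\to u_{xx}$ weakly,
so $u$ is a solution. By weak lower semicontinuity $u$ satisfies \eqref{Growth},
and by Lemma \ref{HigherLemma} there is a constant $C_T$ such that
\begin{equation}\label{Usc}
\|\Nx^ju_x(t)\|_2^2\le\|\Nx^ju_x(0)\|_2^2+C_T|t|,\qquad j<k,\quad|t|\le T .
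\end{equation}

Finally we prove continuity in time. Since $u_t$ is bounded in $L^2$ and $u_x$ in
$L^\infty$, we have $d(u(t),u_0)\to0$ in $L^2\cap L^\infty$ as $t\to0$. The
transported fields $\Nx^ju_x(t)$ therefore converge weakly to $\Nx^ju_x(0)$, and
by \eqref{Usc} they converge strongly. Thus $t\mapsto u(t)\in W^{k,2}$ is
continuous at $t=0$. By uniqueness, $u(t_0+\cdot)$ is the solution constructed in
the same way from the data $u(t_0)$, so $u$ is continuous at every $t_0$.
\end{proof}

\end{document}
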